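\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ket}[1]{|#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\begin{document}
\title{Polynomial time algorithms for local unitary equivalence\\ of stabilizer codes in every fixed local dimension}
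\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two quantum states or codes on $n$ parties are locally unitarily equivalent if a product of single-party unitaries carries one to the other.
For stabilizer states and codes, this orbit problem was recently solved in polynomial time when each party holds a single qubit.

We solve it for every fixed bound on the local dimension.
Our deterministic algorithm covers blocks of qubits, qudits over finite fields, and modular qudits of any order, and the two codes may refer to different Pauli groups.
It rests on two structural results.
First, two codes are equivalent if and only if their primary parts are.
Second, in prime power dimension an equivalence can be chosen diagonal in suitable stabilizer bases, with phases of polynomially bounded order.
The proofs combine the lattice of invariant Laurent monomials of a torus action with Sylow theory over finite fields.
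\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Here are two questions that seem to belong to different subjects.
\begin{enumerate}
\item Each of $n$ laboratories holds three qubits of a known stabilizer state.
Can they produce a second given stabilizer state, each applying a unitary to its own qubits?
\item We are given generators for a subgroup of $(\ZZ/4)^n$ and for a subgroup of $(\ZZ/2\times\ZZ/2)^n$.
Can one be turned into the other by renaming the four symbols, separately in each coordinate and not necessarily linearly?
\end{enumerate}
They are instances of one orbit problem, which we solve in polynomial time.

We recall the relevant invariant theory in \S\ref{ss:tori} and describe the problem and its history in \S\ref{ss:problem}.
The results are stated in \S\ref{ss:results}.
We return to the two questions in \S\ref{ss:apps}, and \S\ref{ss:org} is a guide to the proofs.

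\subsection{Orbit problems for tori}\label{ss:tori}
B\"urgisser, Do\u{g}an, Makam, Walter and Wigderson~\cite{BDMWW} showed that orbit equality for a torus action can be decided in polynomial time.
Their key idea is to fix the support of the vectors and to replace polynomial invariants by invariant \emph{Laurent} monomials.
These form a lattice, the integer kernel of the weight matrix.
They separate the orbits, and they can be read off from a Smith normal form.

We apply this idea where the acting group is not commutative and the weight matrix is too large to write down.
Two of its features survive.
Equality of Laurent monomials is a purely multiplicative condition, so it can be moved from one field to another.
Moreover, the Smith normal form tells us which roots of unity the new field must contain.
This will let us replace a product of unitary groups by a permutation group of polynomial degree.

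\subsection{The equivalence problem}\label{ss:problem}
Fix $d\ge2$ and put $e=2\cdot d!$.
Party $i\in[n]$ has the space $W_i=\CC[A_i]$, where $A_i$ is an abelian group of order $d_i\le d$.
Its \emph{Pauli group} $\cP_i$ is generated by the shifts $\ket b\mapsto\ket{a+b}$, the operators $\ket b\mapsto\chi(b)\ket b$ for characters $\chi$ of $A_i$, and the group $\mu_e$ of $e$-th roots of unity.
For example, $A_i=\FF_2^m$ describes a block of $m$ qubits, and $A_i=\ZZ/k$ a modular qudit.
A \emph{stabilizer code} is the nonzero common fixed space in $W_1\otimes\dots\otimes W_n$ of a subgroup $S\le\cP_1\times\dots\times\cP_n$.
We identify it with its orthogonal projector $P$.
Stabilizer states are the codes of dimension one.

\begin{problem}\label{prob}
Given generators of $S$ and $S'$, decide whether the two codes are \emph{LU equivalent}, that is, whether $UPU^{-1}=P'$ for a product $U=U_1\otimes\dots\otimes U_n$ of unitaries.
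The two codes may use different groups $A_i$ and $A_i'$.
\end{problem}

Most earlier work assumes one qubit per party.
For states, equivalence under local \emph{Clifford} operators, those that normalize the Pauli groups, is decided by Bouchet's algorithm~\cite{Bou,VDD}.
Ji, Chen, Wei and Ying~\cite{JCWY} disproved the conjecture that it coincides with LU equivalence.
Claudet and Perdrix~\cite{CP} decided LU equivalence of qubit stabilizer states in time $n^{\log_2n+O(1)}$.
Zhang~\cite{Zha} recently achieved polynomial time for states and for codes with one logical qubit, and~\cite{CSS} treats arbitrary qubit codes.
These algorithms use a special feature of qubits: outside degenerate cases, stabilizers of minimal support force each $U_i$ to be a Clifford operator, or a rotation about a known axis up to Clifford operators~\cite{GV,ZCC}.

Larger parties behave differently.
The state $\sum_a\ket{a,\dots,a}$ is preserved by every simultaneous permutation of the symbols, and it is a stabilizer state for every abelian group structure on them.
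So an equivalence need not respect the groups $A_i$, nor the factorization of $d_i$ into prime powers.
States of three parties have been classified~\cite{BFG,LG,WJ}.
For many parties of dimension greater than two, we have found no polynomial time algorithm in the literature.

\subsection{Main results}\label{ss:results}
\begin{theorem}\label{thm:main}
For every fixed $d$, Problem~\ref{prob} can be decided in deterministic polynomial time.
If the codes are LU equivalent, the algorithm returns exact unitaries $U_1,\dots,U_n$.
\end{theorem}

The proof uses two structural results, which hold for all $d$.
By the Chinese remainder theorem, each $W_i$ is a tensor product of spaces of prime power dimension, and $P=\bigotimes_pP_p$ accordingly; see~\cite{LG}.
We call the codes $P_p$ the \emph{primary parts} of $P$.
Local unitaries can mix the factors, but this creates no new equivalences.

\begin{theorem}\label{thm:split}
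Two stabilizer codes are LU equivalent if and only if $P_p$ and $P_p'$ are LU equivalent for every prime $p$.
\end{theorem}

Call a code \emph{reduced} if no stabilizer acts nontrivially on just one party.
Every code becomes reduced when the local spaces are shrunk (Lemma~\ref{lem:reduce}).
A \emph{stabilizer basis} of $W_i$ is an orthonormal basis in which $\cP_i$ consists of monomial matrices with nonzero entries in $\mu_e$.

\begin{theorem}\label{thm:normal}
Let $P,P'$ be LU equivalent reduced codes whose local dimensions are powers of a prime $p$.
Then there is an equivalence in which each $U_i$ maps a stabilizer basis for $\cP_i$ to a stabilizer basis for $\cP_i'$, up to phases that are $N$-th roots of unity.
Here $N=O_d(n^{2\log_2d})$ is a power of $p$.
\end{theorem}

The \emph{Clifford hierarchy}~\cite{GC} of a Pauli group $\cP$ is defined by $\cC_1=\mathrm U(1)\,\cP$ and $\cC_{k+1}=\{U\text{ unitary}\mid U\cP U^{-1}\subseteq\cC_k\}$.
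The disproved conjecture says that level two suffices for equivalence.
We show that a logarithmic level always does.

\begin{corollary}\label{cor:hier}
LU equivalent reduced codes with the same Pauli groups are equivalent by unitaries $U_i$ in level $O_d(\log n)$ of the Clifford hierarchy.
\end{corollary}

For one qubit per party, the reduction to diagonal gates goes back to~\cite{GV,ZCC}, and the logarithmic level for states is due to~\cite{CP}.
We also borrow two ideas from elsewhere.
Conjugating two $p$-groups of symmetries into one Sylow subgroup is a classical device in the Cayley isomorphism problem~\cite{Bab}.
Nested commutators with shrinking supports are used to constrain transversal gates in~\cite{BK,JKY}.
Sylow subgroups and Smith normal forms also appear in recent work on transversal gates, in~\cite{Opt} and~\cite{Str} respectively.

\subsection{The two opening questions}\label{ss:apps}
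The first question is Problem~\ref{prob} with $A_i=\FF_2^3$.
For the second, let $C\le\bigoplus_iA_i$ be a subgroup.
The projector $P_C$ onto the span of the vectors $\ket c$, $c\in C$, is a stabilizer code.
Contracting $P_C$ with arbitrary operators on all parties but the $i$-th yields exactly the diagonal operators that are constant on cosets of $C\cap A_i$.
An LU equivalence from $P_C$ to $P_{C'}$ must therefore carry the projectors onto these cosets to the corresponding projectors for $C'$.
As $P_C$ is a sum of products of such projectors, each $U_i$ can be replaced by a permutation matrix.
So Theorem~\ref{thm:main} decides the second question, over any fixed alphabet.

\subsection{Organization of the paper}\label{ss:org}
Section~\ref{sec:prelim} sets up stabilizer codes over general fields.
Section~\ref{sec:lattice} studies diagonal equivalences by means of invariant Laurent monomials.
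Section~\ref{sec:sylow} shows that in prime power dimension every equivalence can be made diagonal, which proves Theorem~\ref{thm:normal}.
Section~\ref{sec:split} proves Theorem~\ref{thm:split} and Corollary~\ref{cor:hier}.
Section~\ref{sec:algo} gives the algorithm, and Section~\ref{sec:future} lists open problems.

\medskip\noindent\textbf{Conventions.}
A tuple $g=(g_1,\dots,g_n)$ also denotes the operator $g_1\otimes\dots\otimes g_n$, and an operator on $W_i$ is extended by the identity on the other parties.
Groups of such operators are always groups of tuples.
For such a group $R$, we write $R_i$ for its projection to party $i$.
Subscripts $p$ and $p'$ denote the $p$-part and the part prime to $p$.

\section{Preliminaries on stabilizer codes}\label{sec:prelim}
The material in this section is standard over $\CC$.
We include short proofs because we need it over other fields.

\subsection{Pauli groups and frames}
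Fix an integer $e$.
A field $K$ is \emph{admissible} if it contains a primitive $e$-th root of unity.
A \emph{Pauli group} over $K$ is a finite, absolutely irreducible group $\cP\le\GL(W)$ of exponent $e$ that contains the scalars $\mu_e$ and in which all commutators are scalar.
The groups of \S\ref{ss:problem} are examples.

Let $V=\cP/\mu_e$, written additively, and call the image $\bar x\in V$ of $x\in\cP$ its \emph{label}.
The commutator is a nondegenerate alternating pairing $V\times V\to\mu_e$.
The elements of $\cP$ are eigenvectors for conjugation by $\cP$, with different characters for different labels.
Hence one element of each label gives a basis of $\End(W)$, so $|V|=(\dim W)^2$, and nonscalar elements are traceless.
It also follows that
\begin{equation}\label{eq:span}
\text{every subspace of $\End(W)$ normalized by $\cP$ is spanned by elements of $\cP$.}
\end{equation}
For a subgroup $J\le V$, let $K[J]$ be the algebra spanned by the elements with labels in $J$.
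A \emph{frame} is a decomposition of $W$ into lines that are permuted by $\cP$.

\begin{lemma}\label{lem:frames}\leavevmode
\begin{enumerate}
\item The direct sum decompositions of $W$ permuted by $\cP$ are the joint eigenspace decompositions of the algebras $K[\Lambda]$ with $\Lambda\le V$ isotropic.
There are $|\Lambda|$ summands, and $V/\Lambda^\perp$ permutes them regularly.
\item The frames correspond to the subgroups with $\Lambda=\Lambda^\perp$.
Every frame is spanned by a basis in which $\cP$ is monomial with nonzero entries in $\mu_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projections onto the summands span a commutative algebra normalized by $\cP$.
By~\eqref{eq:span} it is some $K[\Lambda]$.
Conversely, the preimage of an isotropic $\Lambda$ is abelian of exponent $e$.
Its eigenspaces correspond to the $|\Lambda|$ characters that are the identity on $\mu_e$.
An element with label $v$ multiplies these characters by the pairing with $v$, which proves (1).
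The summands are lines exactly when $|\Lambda|=\dim W$, that is, $\Lambda=\Lambda^\perp$.
For the basis, take a nonzero vector on one line and apply representatives of $V/\Lambda$.
\end{proof}

We call $\cP$, written in such an ordered basis, a \emph{model}.
Monomial matrices are multiplied without any additions.
So a model can be read in any other admissible field, once the two groups $\mu_e$ have been identified.
The result is again a Pauli group, because elements with distinct labels give a basis for which the trace form is nondegenerate.
Any two models have the same structure constants, so they are conjugate over every admissible field by the Skolem--Noether theorem.
Over $\CC$ they are unitarily conjugate.

\subsection{Codes and their symmetries}
Let $\cP_i\le\GL(W_i)$ be Pauli groups over $K$, and put $V=\bigoplus_iV_i$ with the product pairing.
For a subgroup $J\le V$, duality gives
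\begin{equation}\label{eq:dual}
\text{the projection of $J^\perp$ to $V_i$ is $(J\cap V_i)^\perp$.}
\end{equation}
A \emph{stabilizer} is a subgroup $S\le\prod_i\cP_i$ in which every element that acts as a scalar acts as the identity.
Its \emph{code} is the idempotent $P=|S|^{-1}\sum_{s\in S}s$.
The labels occurring in $P$ form the isotropic subgroup $\bar S\le V$, and $P$ has trace $\prod_id_i/|\bar S|\ne0$.

An \emph{equivalence} over $K$ is a tuple $g$ of invertible linear maps with $gPg^{-1}=P'$.
For $P'=P$ we call it a \emph{symmetry}.
The symmetries in $\prod_i\cP_i$ form the group
\[
E=\Bigl\{x\in\prod_i\cP_i\Bigm|\bar x\in\bar S^\perp\Bigr\}\supseteq S .
\]
Primed letters always refer to the code $P'$.
The code $P$ is \emph{reduced} if $\bar S\cap V_i=0$ for all $i$.
In that case $E_i=\cP_i$ by~\eqref{eq:dual}, and the partial trace of $P$ onto any one party is a nonzero scalar.

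\begin{lemma}\label{lem:reduce}
Every code restricts to a reduced code on subspaces of the $W_i$, its \emph{reduction}.
Two codes with the same local dimensions are equivalent if and only if their reductions are.
The same holds for LU equivalence.
For fixed $d$, the reduction can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $T_i$ consist of the elements of $\cP_i$ that act like some element of $S$, and let $\Pi_i$ be the average of $T_i$.
For $x\in\cP_i$ we have $\Pi_ix\Pi_i=0$ unless $x$ centralizes $T_i$.
So the centralizer of $T_i$ acts on $\im\Pi_i$ as a Pauli group.
Counting labels shows that only $\mu_eT_i$ acts by scalars.
The group $S$ restricts to a stabilizer on $\bigotimes_i\im\Pi_i$.
If $s\in S$ restricts to a scalar on all parties $j\ne i$, then multiplying by elements of the $T_j$ turns it into an element of $T_i$.
Hence the restriction is reduced.

The partial trace of $P$ onto party $i$ is a nonzero multiple of $\Pi_i$.
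So an equivalence carries $\Pi_i$ to $\Pi_i'$ and restricts to the reductions.
Conversely, an equivalence of the reductions extends by any isomorphisms, or isometries, $\ker\Pi_i\to\ker\Pi_i'$.
Finding $T_i$ amounts to solving linear equations modulo $e$, which takes polynomial time~\cite{KB}.
\end{proof}

Each $\cP_i$ is nilpotent, hence the direct product of its Sylow subgroups $\cP_{i,p}$.
This gives $W_i=\bigotimes_pW_{i,p}$, $S=\prod_pS_p$ and $P=\bigotimes_pP_p$.
A \emph{$p$-code} is a code for which $e$ is a power of $p$; thus $P_p$ is a $p$-code.
Using models, we can read a code in any admissible field, uniquely up to a product change of basis.
Reduction, passage to primary parts and change of field all commute with each other.

\begin{lemma}\label{lem:special}
Codes that are equivalent over $\CC$ are equivalent over $\overline{\FF}_\ell$ for some prime $\ell\nmid e$ and some identification of the groups $\mu_e$.
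\end{lemma}
\begin{proof}
Write the codes in models.
The ring generated by $1/e$, by $\mu_e$, and by the entries of all $g_i^{\pm1}$ is finitely generated.
Its quotient by a maximal ideal is a finite field, and $\mu_e$ injects into this field.
\end{proof}

\section{Invariant Laurent monomials and diagonal equivalence}\label{sec:lattice}
In this section, $P$ is a reduced $p$-code with local dimensions at most $d$, written in models.
Let $\Omega_i$ index the basis of $W_i$, and let $\Lambda_i\le V_i$ correspond to its frame.
Put $\Omega=\bigsqcup_i\Omega_i$ and $\Lambda=\bigoplus_i\Lambda_i$.
The product basis is indexed by strings $z\in\prod_i\Omega_i$, which $V/\Lambda$ permutes regularly.

\subsection{The weights of a code}
Let $S_\Lambda$ consist of the elements of $S$ with labels in $\Lambda$.
Let $\Delta$ be the set of strings $y$ such that $S_\Lambda$ fixes the vector $\ket y$.

\begin{lemma}\label{lem:entries}
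The set $\Delta$ is a single orbit of $E$.
We have $P_{zy}\ne0$ if and only if $y\in\Delta$ and $z\in Sy$, and then $|Sy|\,P_{zy}\in\mu_e$.
This root of unity does not depend on the field.
\end{lemma}
\begin{proof}
The stabilizer in $S$ of any string is $S_\Lambda$.
Averaging $\ket y$ over $S_\Lambda$, and then over coset representatives, gives the statements about entries.
In particular, $\Delta\ne\emptyset$.
For $y\in\Delta$ and $x\in\prod_i\cP_i$, we have $xy\in\Delta$ if and only if $\bar x\in(\bar S\cap\Lambda)^\perp=\bar S^\perp+\Lambda$.
Since $\Lambda$ fixes $y$, this shows $\Delta=Ey$.
\end{proof}

The torus $(K^\times)^\Omega$ of diagonal product operators acts on matrices by conjugation.
Let $w(z)\in\ZZ^\Omega$ be the indicator vector of $\{z_1,\dots,z_n\}$.
Then the entry $(z,y)$ has weight $w(z)-w(y)$.
If $\Sigma$ denotes the support of $P$, the weight matrix is the map
\[
M\colon\ZZ^\Sigma\to\ZZ^\Omega,\qquad(z,y)\mapsto w(z)-w(y).
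\]
Its kernel is the lattice of invariant Laurent monomials of~\cite[\S4]{BDMWW}.
The matrix $M$ has at most $nd$ rows, but it may have exponentially many columns.
General bounds on its invariant factors are exponential in $n$.
The symmetry of the code makes them much smaller.
Let $d_*$ be the largest power of $p$ not exceeding $d$, and put
\begin{equation}\label{eq:N}
r=\lceil2\log_2(nd)\rceil,\qquad k=p\,d_*^{\,r},\qquad N=ek .
\end{equation}
For fixed $d$ and $e$ we have $N=O(n^{2\log_2d})$.

\begin{proposition}\label{prop:smith}
Every nonzero invariant factor of $M$ divides $k$.
\end{proposition}
\begin{proof}
Let $L=\im M$.
We must show that $ku\in L$ for every $u\in\ZZ^\Omega$ in the complex span of $L$.

Let $\Gamma$ be the group of permutations of $\Omega$ induced by $E$.
It is abelian, has exponent dividing $d_*$, and is transitive on each $\Omega_i$.
Fix $y\in\Delta$ and put $w_0=w(y)$.
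By Lemma~\ref{lem:entries}, $L$ is generated as a $\Gamma$-module by the vectors $(s-1)w_0$ with $s\in S$.
Let $\Xi$ be the set of characters of $\Gamma$ occurring in $\CC^\Omega$, so that $|\Xi|\le nd$.
Let $\varepsilon_\chi$ be the projection onto the $\chi$-eigenspace.
The complex span of $L$ has as a basis the vectors $\varepsilon_\chi w_0$, where $\chi\in\Xi$ is nontrivial on $S$.
Write $u=\sum_\chi c_\chi\varepsilon_\chi w_0$ in this basis, and let $\mathcal O=\ZZ[\mu_e]$.

We first show that $c_\chi\in\mathcal O$.
Choose $i$ such that $\chi$ occurs in $\CC^{\Omega_i}$.
Then $\chi$ is a character of the group $\Gamma_i$ that $\Gamma$ induces on $\Omega_i$, and $\Gamma_i$ acts regularly.
The functional $\tau(v)=\sum_{\gamma\in\Gamma_i}\chi(\gamma)\,v_{\gamma y_i}$ satisfies $\tau(\gamma v)=\chi(\gamma)\tau(v)$ and $\tau(w_0)=1$.
Hence $c_\chi=\tau(u)\in\mathcal O$.

Next we show that $k\varepsilon_\chi w_0\in\mathcal OL$.
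Two distinct characters agree on a uniformly random element of $\Gamma$ with probability at most $1/2$, and $\Xi$ contains fewer than $2^r$ pairs.
So some subgroup $B\le\Gamma$ generated by $r$ elements distinguishes all the characters in $\Xi$.
Its order divides $d_*^{\,r}$, and on $\CC^\Omega$ we have $|B|\,\varepsilon_\chi=\sum_{b\in B}\chi(b)^{-1}b$.
Choose $s\in S$ with $\chi(s)\ne1$.
Since $\chi(s)$ has $p$-power order, $\chi(s)-1$ divides $p$ in $\mathcal O$.
Therefore
\[
p\,|B|\,\varepsilon_\chi w_0=\frac p{\chi(s)-1}\sum_{b\in B}\chi(b)^{-1}\,b\,(s-1)w_0\in\mathcal OL .
\]
It follows that $ku\in\mathcal OL\cap\ZZ^\Omega$.
This intersection is $L$, because $\mathcal O$ has a $\ZZ$-basis containing $1$.
\end{proof}

\subsection{Changing the field}
\begin{proposition}\label{prop:diag}
Let $P,P'$ be reduced $p$-codes, written in models with the same index sets.
Suppose that they are equivalent by a diagonal product operator over some admissible field.
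Then, over every field containing a primitive $N$-th root of unity, they are equivalent by a diagonal product operator with entries in $\mu_N$.
\end{proposition}
\begin{proof}
The two matrices have the same support $\Sigma$.
In particular, their nonzero columns have the same number of nonzero entries.
By Lemma~\ref{lem:entries}, the ratios $P'_{zy}/P_{zy}$ define a homomorphism $\varphi\colon\ZZ^\Sigma\to\mu_e$ that does not depend on the field.

View a diagonal product operator $t$ as a homomorphism $\ZZ^\Omega\to K^\times$.
Then $tPt^{-1}=P'$ if and only if $t\circ M=\varphi$.
The hypothesis implies that $\varphi$ is trivial on $\ker M$; in other words, all invariant Laurent monomials agree on $P$ and $P'$.
So $\varphi$ induces a homomorphism $\psi\colon\im M\to\mu_e$.

By the Smith normal form, $\ZZ^\Omega$ has a basis $b_1,b_2,\dots$ such that $\im M$ has a basis $\alpha_1b_1,\dots,\alpha_mb_m$.
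By Proposition~\ref{prop:smith}, each $\alpha_j$ divides $k$.
Let $t(b_j)\in\mu_{ek}$ be an $\alpha_j$-th root of $\psi(\alpha_jb_j)$ for $j\le m$, and put $t(b_j)=1$ for $j>m$.
\end{proof}

\section{Codes of prime power dimension}\label{sec:sylow}
We now reduce arbitrary equivalences of $p$-codes to diagonal ones.
The advantage of the field $\overline\FF_\ell$ is that finitely many invertible matrices always generate a finite group, so Sylow's theorem applies.

\begin{lemma}\label{lem:mono}
Let $P,P'$ be reduced $p$-codes over an admissible field $K\subseteq\overline\FF_\ell$.
Let $R\le\prod_i\GL(W_i)$ be a finite $p$-group containing $E$.
\begin{enumerate}
\item Each $R_i$ permutes the lines of some frame of $\cP_i$.
\item If $g$ is an equivalence from $P$ to $P'$ with $g^{-1}E'g\le R$, then $g$ is diagonal with respect to suitable models.
For each $i$, the permutations underlying the two models generate a $p$-group.
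\end{enumerate}
\end{lemma}
\begin{proof}
The group $R_i$ contains $\cP_i$, so it is absolutely irreducible.
Irreducible representations of a finite nilpotent group over an algebraically closed field are monomial.
So $R_i$ permutes a decomposition into lines over $\overline\FF_\ell$.
These lines form a frame of $\cP_i$, and by Lemma~\ref{lem:frames} they are defined over $K$.

In (2), the frame is also permuted by $g_i^{-1}\cP_i'g_i$, so its image under $g_i$ is a frame of $\cP_i'$.
Choose bases along these two frames as in Lemma~\ref{lem:frames}, numbered compatibly.
Then $g_i$ is diagonal, and all the underlying permutations are induced by $R_i$.
\end{proof}

\begin{proposition}\label{prop:tfae}
Let $P,P'$ be reduced $p$-codes over $\CC$, let $N$ be as in~\eqref{eq:N}, and let $\ell_0\equiv1\pmod N$ be a prime.
The following are equivalent:
\begin{enumerate}
\item $P$ and $P'$ are LU equivalent.
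\item They are equivalent over $\overline\FF_\ell$ for some prime $\ell\ne p$.
\item In suitable models, they are equivalent over $\CC$ by a diagonal operator with entries in $\mu_N$.
\item They are equivalent over $\FF_{\ell_0}$.
\end{enumerate}
The choice of identification of the groups $\mu_e$ does not matter.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:special} shows that (1) implies (2) for some identification.
Assume (2), for any identification, and let $g$ be an equivalence.
The groups $E$ and $g^{-1}E'g$ are $p$-groups, and they generate a finite group $H$ of symmetries of $P$.
By Sylow's theorem, we may replace $g$ by $gh$, for some $h\in H$, so that both lie in one $p$-subgroup of $H$.
Lemma~\ref{lem:mono} and Proposition~\ref{prop:diag} now give (3).
Models are unitarily conjugate, so (3) implies (1).
Finally, (3) implies (4) for every identification by Proposition~\ref{prop:diag}, and (4) implies (2).
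\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Apply Proposition~\ref{prop:tfae} to $P=P_p$ and $P'=P'_p$.
\end{proof}

\section{Separating the primes}\label{sec:split}
Throughout this section, $K=\overline\FF_\ell$ with $\ell\nmid e$, and $p$ is a prime dividing $e$.
Theorem~\ref{thm:split} will follow from the next statement.

\begin{proposition}\label{prop:split}
If $P$ and $P'$ are equivalent over $K$, then so are $P_p$ and $P_p'$.
\end{proposition}

The plan is to shrink the $p'$-part until any equivalence acts on it by Clifford operators, controlled by the $p$-part.
Discarding these Clifford operators could leave behind phases that depend on many parties at once.
We first show that this does not happen.

\subsection{Coprime groups of Clifford symmetries}
\begin{lemma}\label{lem:phase}
Let $Q$ be a code whose Pauli groups $\cP_i\le\GL(W_i)$ have order prime to $p$.
Let $D\le\prod_i\PGL(W_i)$ be a finite $p$-group whose conjugation action preserves $Q$ and each group $K^\times\cP_i$.
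Then one can choose a lift $\tilde x\in\GL(W_i)$ of every $x\in D_i$ with the following property.
For $\delta\in D$ put $\tilde\delta=\bigotimes_i\tilde\delta_i$.
Any two of the operators $\tilde\delta Q$ that are proportional are equal.
\end{lemma}
\begin{proof}
The group $D$ acts on $V$, preserving the pairing, each $V_i$, and the group $\bar S$ of labels of $Q$.
The primitive central idempotents $\varepsilon_\alpha$ of $\QQ D$ have coefficients in $\ZZ[1/p]$ and are invariant under inversion in $D$.
So they act on $V$ and give orthogonal decompositions $V_i=\bigoplus_\alpha V_{i,\alpha}$ and $\bar S=\bigoplus_\alpha\bar S_\alpha$.
The algebras $K[V_{i,\alpha}]$ are commuting full matrix algebras.
Hence $W_i=\bigotimes_\alpha W_{i,\alpha}$ and $Q=\bigotimes_\alpha Q_\alpha$.
For $\delta\in D$, the component $\delta_i$ normalizes each of these algebras, so it is a tensor product of elements $\delta_{i,\alpha}\in\PGL(W_{i,\alpha})$.

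Suppose $V_{i,\alpha}\ne0$.
We claim that the kernel of $\delta\mapsto\delta_{i,\alpha}$ does not depend on $i$.
If $\delta$ acts trivially on $V_{i,\alpha}$, then $\delta_{i,\alpha}$ is the class of a Pauli operator.
Its order is both a power of $p$ and prime to $p$, so it is trivial.
The kernel is thus the largest normal subgroup $C\le D$ that acts trivially on $V_{i,\alpha}$.
The average $\varepsilon_C$ of a normal subgroup is a central idempotent, so $\varepsilon_C\varepsilon_\alpha$ is $0$ or $\varepsilon_\alpha$.
Therefore $C$ acts trivially on $V_{i,\alpha}$ if and only if $\varepsilon_C\varepsilon_\alpha=\varepsilon_\alpha$, which proves the claim.
Call this kernel $C_\alpha$.

For each $\alpha$ occurring in $V$, and each coset $\delta C_\alpha$, choose lifts of the $\delta_{i,\alpha}$ for all $i$ with $V_{i,\alpha}\ne0$.
Let $u_\alpha(\delta)$ be their tensor product.
Rescale the lifts at one party so that any two proportional operators $u_\alpha(\delta)Q_\alpha$ are equal.
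Define $\tilde\delta_i$ as the tensor product over $\alpha$ of the lifts of the $\delta_{i,\alpha}$.
This depends only on $\delta_i$, since $\delta_i$ determines each relevant coset $\delta C_\alpha$.
Finally, $\tilde\delta Q=\bigotimes_\alpha u_\alpha(\delta)Q_\alpha$, and two nonzero tensor products are proportional only if their factors are.
\end{proof}

\subsection{A minimal counterexample}
We use Baer's theorem~\cite{Bae}: if $x$ is an element of a finite group $G$, and for each $h\in G$ some iterated commutator $[h,x,\dots,x]$ is trivial, then $x$ lies in the Fitting subgroup of $G$.

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Suppose that $P,P'$ is a counterexample with $\prod_id_i$ minimal.
By Lemma~\ref{lem:reduce}, every minimal counterexample is reduced.
As in the proof of Proposition~\ref{prop:tfae}, any equivalence $g$ can be multiplied on the right by an element of $\langle E,g^{-1}E'g\rangle$ so that
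\begin{equation}\label{eq:R}
R=\langle E_p,\ g^{-1}E_p'g\rangle\quad\text{is a $p$-group.}
\end{equation}

\smallskip
\textbf{Step 1.}
\emph{Let $g$ be an equivalence.
If a decomposition of $W_i$ is permuted by both $\cP_i$ and $g_i^{-1}\cP_i'g_i$, then its number $m$ of summands is a power of $p$.}

The group $\langle E,g^{-1}E'g\rangle$ permutes the summands, so we may assume~\eqref{eq:R}.
By Lemma~\ref{lem:frames}, all orbits of $E_p$ and of $g^{-1}E'_pg$ on the summands have size $m_p$, the $p$-part of $m$.
The orbits of $R$ have sizes of the form $m_pp^j$, and these add up to $m$.
So some orbit of $R$ has size $m_p$, and it is an orbit of both subgroups.
Let $\Pi$ be the projection onto the sum of its members, along the other summands.

Suppose $m\ne m_p$.
In the notation of Lemma~\ref{lem:frames}, an orbit of $E_p$ is obtained by fixing the eigenvalues on $\Lambda_{p'}\ne0$.
Hence $\Pi$ is the average of a nontrivial subgroup $T\le\cP_{i,p'}$ with $T\cap\mu_e=1$.
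Since $P$ is reduced, $T$ and the centralizer of $T$ in $S$ generate a stabilizer.
Its code $\widetilde P$ is a nonzero multiple of $\Pi P\Pi$, and $\widetilde P_p=P_p$.
The same construction applied to $g_i\Pi g_i^{-1}$ gives a code $\widetilde P'$ with $\widetilde P'_p=P'_p$.
The idempotents $g\widetilde Pg^{-1}$ and $\widetilde P'$ are proportional, hence equal.
So $\widetilde P,\widetilde P'$ is a minimal counterexample that is not reduced, a contradiction.

\smallskip
\textbf{Step 2.}
\emph{The groups $J_{ii}=\bar S^\perp\cap V_i$ and $J_{ij}=(\bar S+V_j)\cap V_i$, for $j\ne i$, are $p$-groups.}

The corresponding algebras can be described without reference to the Pauli groups:
\begin{align*}
K[J_{ii}]&=\{a\in\End(W_i)\mid aP=Pa\},\\
K[J_{ij}]&=\{a\in\End(W_i)\mid aP=bP\text{ for some }b\in\End(W_j)\}.
\end{align*}
Indeed, the right-hand sides are normalized by $E_i=\cP_i$.
By~\eqref{eq:span} it suffices to check elements of $\cP_i$, and for these one compares labels.
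Consequently, any equivalence $g$ satisfies $g_iK[J_{ij}]g_i^{-1}=K[J'_{ij}]$, also for $j=i$.

Every unit $a$ of $K[J_{ij}]$ is the $i$-th component of a symmetry of $P$.
This is clear for $j=i$.
For $j\ne i$, there is a $b\in\End(W_j)$ with $aP=bP$ and $Pa=Pb$, as one sees for Pauli operators and then by linearity.
Since $a$ and $b$ commute, $f(a)P=f(b)P$ for every polynomial $f$.
If $f(a)=0$, taking the partial trace onto party $j$ gives $f(b)=0$.
Hence $b$ is invertible, and $a\otimes b^{-1}$ is a symmetry.

Let $\Lambda$ and $\Lambda'$ be maximal isotropic subgroups of $J_{ij}$ and $J'_{ij}$.
The algebra $K[J_{ij}]$ is semisimple.
Its subalgebras $K[\Lambda]$ and $g_i^{-1}K[\Lambda']g_i$ are commutative, semisimple, and equal to their own centralizers.
So they are conjugate by a unit.
After multiplying $g$ by a symmetry, we may assume that they coincide.
Step~1, applied to their eigenspaces, shows that $\Lambda$ is a $p$-group.
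Any element of $J_{ij}$ of order prime to $p$ is orthogonal to $\Lambda$, and so is zero by maximality.

\smallskip
From now on, fix an equivalence $g$ satisfying~\eqref{eq:R}, and put $H=\langle E,g^{-1}E'g\rangle$.
Fix a party $i$.
Let $F$ be the $p'$-part of the Fitting subgroup of $H_i$.

\smallskip
\textbf{Step 3.}
\emph{The group $F$ contains $\cP_{i,p'}$ and $g_i^{-1}\cP'_{i,p'}g_i$, and has nilpotency class at most two.}

Let $x\in\cP_{i,p'}$ and $j\ne i$.
By Step~2, $\bar x$ is orthogonal to $J_{ij}$.
Applying~\eqref{eq:dual} to $\bar S+V_j$, we find $x^{(j)}\in E$ whose $i$-th component is $x$ and whose $j$-th component is a scalar.
Given $h\in H$, form the iterated commutator of $h$ with all $n-1$ elements $x^{(j)}$ in turn.
The result is a symmetry whose components at all $j\ne i$ are trivial.
Its $i$-th component $[h_i,x,\dots,x]$ therefore lies in $K[J_{ii}]$, and commutes with $x$ by Step~2.
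Baer's theorem gives $x\in F$.
The same argument applies with the two codes exchanged.

Let $C\le F$ be an abelian normal subgroup of $H_i$.
By Clifford's theorem, $C$ is diagonalizable and $H_i$ permutes its eigenspaces transitively.
By Step~1, their number is a power of $p$.
The orbits of the normal subgroup $F$ all have the same size, which divides both this number and $|F|$.
So $F$ preserves each eigenspace, and $C$ is central in $F$.
If $F$ had class $c\ge3$, the term $\gamma_{c-1}(F)$ of its lower central series would be such a subgroup without being central.

\smallskip
\textbf{Step 4.}
\emph{There are decompositions $W_{i,p}=\bigoplus_zX_z$ and $W'_{i,p}=\bigoplus_zX_z'$ such that
\[
g_i=\bigoplus_za_{i,z}\otimes b_{i,z},\qquad a_{i,z}\colon X_z\to X_z',\quad b_{i,z}\colon W_{i,p'}\to W'_{i,p'} .
\]
The first decomposition is permuted by $\cP_{i,p}$.
The operators $b_{i,y}^{-1}b_{i,z}$ normalize $K^\times\cP_{i,p'}$ and generate a $p$-group in $\PGL(W_{i,p'})$.}

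Decompose $W_i$ into the isotypic components of $F$.
The projections commute with $\cP_{i,p'}$, so the components have the form $X_z\otimes W_{i,p'}$.
The common dimension of the irreducible constituents divides both $|F|$ and $d_i$, and is a multiple of $\dim W_{i,p'}$.
So it equals $\dim W_{i,p'}$.
Hence, on each component, $F$ spans the algebra $1\otimes\End(W_{i,p'})$.
By Step~3, commutators in $F$ act there as scalars.
So each element of $F$ acts there as $1\otimes u$, where $u$ commutes with $\cP_{i,p'}$ up to scalars, that is, $u\in K^\times\cP_{i,p'}$.

The same holds for $g_iFg_i^{-1}$ and $\cP'_{i,p'}$.
This gives the stated form of $g_i$, and shows that $b_{i,z}$ conjugates $K^\times\cP_{i,p'}$ onto $K^\times\cP'_{i,p'}$.

Likewise, each $h\in H_i$ maps the component $z$ to the component $hz$ by a tensor product.
Let $\beta_h(z)\in\PGL(W_{i,p'})$ be the class of its second factor.
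Then $\beta_{hh'}(z)=\beta_h(h'z)\beta_{h'}(z)$.
The group $\cP_{i,p}$ is transitive on the components, and $\beta$ is trivial on it.
Therefore every $\beta_h(z)$ with $h\in R_i$ lies in the image, under $h\mapsto\beta_h(z_0)$, of the stabilizer in $R_i$ of one fixed component $z_0$.
This image is a $p$-group.
The subgroup $g_i^{-1}\cP'_{i,p}g_i\le R_i$ is also transitive.
If its element $h$ maps $z$ to $y$, then $\beta_h(z)$ is the class of $b_{i,y}^{-1}b_{i,z}$.
This proves the assertion.

\smallskip
\textbf{Step 5.}
\emph{After rescaling, the maps $\bigoplus_za_{i,z}$ form an equivalence from $P_p$ to $P_p'$.}

Write $P=P_p\otimes Q$ and $P'=P'_p\otimes Q'$.
For a tuple $z=(z_1,\dots,z_n)$ of components, put $a(z)=\bigotimes_ia_{i,z_i}$ and $b(z)=\bigotimes_ib_{i,z_i}$.
Let $P_p[z,y]$ and $P'_p[z,y]$ denote the blocks with respect to the decompositions of Step~4.
Then
\begin{equation}\label{eq:block}
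a(z)\,P_p[z,y]\,a(y)^{-1}\ \otimes\ b(z)\,Q\,b(y)^{-1}=P'_p[z,y]\otimes Q' .
\end{equation}
Call $(z,y)$ \emph{active} if $P_p[z,y]\ne0$.
In that case some $s\in S_p$ maps $y$ to $z$, and $P_p[z,y]=sP_p[y,y]=P_p[z,z]s$.
So $(y,y)$ and $(z,z)$ are active too.
Let $Z$ be the set of all $z$ with $(z,z)$ active.
For $z\in Z$, the idempotents $b(z)Qb(z)^{-1}$ and $Q'$ are proportional, hence equal.

Fix $z^0\in Z$.
For $z\in Z$, the product operator $c(z)=b(z^0)^{-1}b(z)$ commutes with $Q$.
By Step~4, the classes of these operators generate a group $D$ as in Lemma~\ref{lem:phase}.
Keep the operators $b_i^0=b_{i,z_i^0}$ fixed as reference maps, and rescale each $b_{i,z_i}$ occurring in $Z$ so that $(b_i^0)^{-1}b_{i,z_i}$ is the lift chosen in that lemma.
Rescale $a_{i,z_i}$ inversely, so that $g$ is unchanged, and redefine $c(z)=(\bigotimes_ib_i^0)^{-1}b(z)$.

Let $(z,y)$ be active.
By~\eqref{eq:block}, $b(z)Qb(y)^{-1}=\lambda Q'$ for a scalar $\lambda$.
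This means that $c(z)Q=\lambda c(y)Q$, so $\lambda=1$ by Lemma~\ref{lem:phase}.
Hence $a(z)P_p[z,y]a(y)^{-1}=P'_p[z,y]$.
For inactive pairs, both sides vanish by~\eqref{eq:block}.
Thus $P_p$ and $P_p'$ are equivalent, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Equivalences of the primary parts can be tensored together.
Conversely, suppose that $P$ and $P'$ are LU equivalent.
By Lemma~\ref{lem:special} and Proposition~\ref{prop:split}, $P_p$ and $P'_p$ are equivalent over some $\overline\FF_\ell$.
By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:tfae}, they are LU equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hier}]
A tensor product of operators of level $k$ has level $k$.
So by Theorem~\ref{thm:split} it suffices to treat $p$-codes.
Take the models and the diagonal equivalence from the proof of Proposition~\ref{prop:tfae}.
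By Lemma~\ref{lem:mono}, the permutations underlying the two models at party $i$ generate a $p$-group.
Let $G$ be the group of monomial matrices with entries in $\mu_N$ and permutations in that group, written in the second model.
It contains $\cP_i$ and $U_i\cP_iU_i^{-1}$.
It is a $p$-group of order at most $N^dd!$, so its nilpotency class is $c=O_d(\log n)$.

The terms of the upper central series satisfy $Z_j(G)\subseteq\cC_j$.
Indeed, $Z_1(G)$ consists of scalars.
For $h\in Z_{j+1}(G)$ and $x\in\cP_i$, we have $hxh^{-1}\in Z_j(G)x\subseteq\cC_jx=\cC_j$.
Therefore $G\subseteq\cC_c$ and $U_i\in\cC_{c+1}$.
\end{proof}

\section{The algorithm}\label{sec:algo}
It remains to decide equivalence of reduced $p$-codes over a small prime field.
There are exponentially many choices of models, so we cannot try them all.
Instead we compute a Sylow subgroup of the symmetry group of each code, and test the two subgroups for conjugacy.

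\subsection{Tools for permutation groups}
Call a finite group \emph{$c$-bounded} if each of its nonabelian composition factors embeds in the symmetric group $S_c$.

\begin{theorem}\label{thm:tools}
Fix $c$.
Given generators of permutation groups $G$ and $X$ on the same set, the following can be computed in deterministic polynomial time:
\begin{enumerate}
\item the order of $G$, membership in $G$, and pointwise stabilizers in $G$~\cite{FHL};
\item a Sylow $p$-subgroup of $G$~\cite{Kan};
\item if $G$ is $c$-bounded, the intersection $G\cap X$~\cite{Luk} and the normalizer $N_G(X)$~\cite{LM}.
\end{enumerate}
\end{theorem}

For $c$-bounded $G$, this also lets us find a $g\in G$ with $gXg^{-1}=X'$, if one exists.
Let $G\wr S_2$ act on two copies of the set, and look for an element of the normalizer of $X\times X'$ that exchanges the copies.

\subsection{Sylow subgroups of the symmetry group}
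By Linnik's theorem~\cite{Lin}, the least prime $\ell\equiv1\pmod N$ satisfies $\ell\le N^{O(1)}$.
Put $K=\FF_\ell$.
For fixed $d$, each group $\GL(W_i)$ has polynomial order, so it can be searched exhaustively.
The product $\prod_i\GL(W_i)$ acts faithfully on the disjoint union of the $W_i$, a set of size at most $n\ell^d$.

Let $P$ be a reduced $p$-code over $K$, and let $H$ be its group of symmetries.
For a $p$-group $R$ with $E\le R\le H$, define
\[
R^\circ=\{h\in R\mid hP=P\}.
\]
Let $A$ be the average of $R^\circ$.
Then $AP=P$ by definition, and $AP=A$ because $S\le R^\circ$.
So $R^\circ$ determines the code:
\begin{equation}\label{eq:avg}
P=\frac1{|R^\circ|}\sum_{h\in R^\circ}h .
\end{equation}

\begin{lemma}\label{lem:kernel}
Given $R$, one can compute $R^\circ$ in polynomial time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mono} and exhaustive search, find models in which $R$ is monomial.
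Find a string $y\in\Delta$ as in Section~\ref{sec:lattice}; this is a system of linear equations modulo $e$.
Let $R_y$ be the subgroup of $R$ fixing the vector $\ket y$.
To compute it, take the pointwise stabilizer of the $n$ lines $K\ket{y_i}$, and then the kernel of its character on $\ket y$.
The latter is a point stabilizer for an action on $K^\times$.

Put $v=P\ket y\ne0$.
We claim that the stabilizer of $v$ in $R$ is $SR_y$.
Both $S$ and $R_y$ fix $v$.
Conversely, if $hv=v$, then $h$ preserves the support $Sy$ of $v$.
So $sh\ket y=\lambda\ket y$ for some $s\in S$ and $\lambda\in K^\times$.
Applying $P$ gives $v=\lambda v$, so $sh\in R_y$.

By Lemma~\ref{lem:entries}, the translates of $v$ under $E$ span $\im P$.
Hence $R^\circ$ is the largest normal subgroup of $R$ contained in $SR_y$.
To find it, start with $X=SR_y$.
While some generator $h$ of $R$ fails to normalize $X$, replace $X$ by $X\cap hXh^{-1}$.
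Each replacement at least halves $|X|$, and Theorem~\ref{thm:tools} applies to $p$-groups.
\end{proof}

\begin{lemma}\label{lem:normalizer}
Let $G_i$ be the normalizer of $R_i$ in $\GL(W_i)$, and put $G=\prod_iG_i$.
All subgroups of $G$ are $c$-bounded for a constant $c$ depending only on $d$.
Moreover, $N_H(R)=N_G(R)\cap N_G(R^\circ)$.
\end{lemma}
\begin{proof}
The group $G_i$ acts on the set of frames of $\cP_i$ that are permuted by $R_i$.
This set is nonempty by Lemma~\ref{lem:mono}, and has at most $2^{d^2}$ elements by Lemma~\ref{lem:frames}.
The stabilizer of a frame consists of monomial matrices.
So $G_i$ has an abelian subgroup of index at most $2^{d^2}d!$, and hence an abelian normal subgroup of bounded index.
This gives the first assertion.

An element of $N_H(R)$ normalizes each $R_i$, and it normalizes $R^\circ$ because it commutes with $P$.
Conversely, an element that normalizes $R^\circ$ lies in $H$ by~\eqref{eq:avg}.
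\end{proof}

\begin{algorithm}\label{alg:sylow}\emph{Computing a Sylow subgroup of the symmetry group:}
\begin{description}
\item[Input] A reduced $p$-code over $\FF_\ell$.
\item[Step 1] Compute $E$ by solving linear equations modulo $e$, and set $R=E$.
\item[Step 2] Compute $R^\circ$ by Lemma~\ref{lem:kernel}, and the groups $G_i$ by exhaustive search.
\item[Step 3] Compute $N_H(R)$ by Lemma~\ref{lem:normalizer}, and a Sylow $p$-subgroup $\widehat R$ of it.
\item[Step 4] If $\widehat R=R$, return $(R,R^\circ)$. Otherwise set $R=\widehat R$ and go to Step~2.
\end{description}
\end{algorithm}

We always have $R\le\widehat R$, since $R$ is normal in $N_H(R)$.
If $R$ is not a Sylow subgroup of $H$, then $p$ divides $[N_H(R):R]$, so $\widehat R\ne R$.
There are at most $nd^2\log_2\ell$ rounds.
Thus the algorithm finds a Sylow $p$-subgroup of $H$ containing $E$ in polynomial time.

\subsection{Deciding equivalence}
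\begin{algorithm}\label{alg:main}\emph{Deciding LU equivalence:}
\begin{description}
\item[Input] Generators of two stabilizers with local dimensions at most $d$.
\item[Step 1] Compute the primary parts and their reductions.
Reject if corresponding local dimensions differ, before or after reduction.
Carry out Steps 2--4 for each prime $p\le d$.
\item[Step 2] Find the least prime $\ell\equiv1\pmod N$.
Fix an isomorphism from $\FF_\ell^\times$ to $\mu_{\ell-1}\subset\CC$, and read the two reduced $p$-codes over $\FF_\ell$.
\item[Step 3] Compute $(R,R^\circ)$ and $(R',R'^\circ)$ by Algorithm~\ref{alg:sylow}.
\item[Step 4] Search for $g\in\prod_i\GL(W_i)$ with $gRg^{-1}=R'$ and $gR^\circ g^{-1}=R'^\circ$.
Reject if there is none.
\item[Step 5] Accept if no prime led to rejection.
\end{description}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:split}, Lemma~\ref{lem:reduce} and Proposition~\ref{prop:tfae}, correctness amounts to showing that Step~4 succeeds exactly when the two $p$-codes are equivalent over $\FF_\ell$.
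If $g$ is found, it is an equivalence by~\eqref{eq:avg}.
Conversely, an equivalence $g$ conjugates $H$ to $H'$.
By Sylow's theorem we can multiply it by an element of $H$ so that $gRg^{-1}=R'$.
Then $gR^\circ g^{-1}=R'^\circ$ as well.

Only the running time of Step~4 remains to be explained.
Search exhaustively for $h_i\in\GL(W_i)$ with $h_iR_ih_i^{-1}=R_i'$, and reject if one of them does not exist.
Any solution $g$ lies in $G'h$, where $G'$ is the group of Lemma~\ref{lem:normalizer} for $R'$.
Test whether $hRh^{-1}$ and $R'$ are conjugate in $G'$, obtaining $g_0$ with $g_0Rg_0^{-1}=R'$ if they are.
Then test whether $g_0R^\circ g_0^{-1}$ and $R'^\circ$ are conjugate in $N_{G'}(R')$.
Both tests take place in $c$-bounded groups of polynomial degree.

Finally, we construct the unitaries.
The element $g$ satisfies $g^{-1}E'g\le R$.
By Lemma~\ref{lem:mono} and exhaustive search at each party, we find models in which $g$ is diagonal.
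The condition that a diagonal operator be an equivalence is multiplicative, as in the proof of Proposition~\ref{prop:diag}.
So the isomorphism of Step~2 turns $g$ into a diagonal unitary equivalence over $\CC$.
We undo the changes of model and the reductions, and take the tensor product over $p$.
For fixed $d$ these last operations involve only finitely many matrices with algebraic entries, which can be tabulated in advance.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:future}
The lattice of invariant Laurent monomials plays a different role here than in~\cite{BDMWW}.
It is never computed.
It shows that the answer does not depend on the field, and the bound on the invariant factors provides a field small enough for permutation group algorithms.

The exponent of our running time grows with $d$, and we have not tried to optimize it.
For single qubits, the algorithms of~\cite{Zha,CSS} should be preferred.
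We do not know whether Problem~\ref{prob} can be solved in time $f(d)\,n^{O(1)}$.
It is also open whether it can be solved in time polynomial in $n$ and $\log d$, which would allow blocks of arbitrarily many qubits.
Theorems~\ref{thm:split} and~\ref{thm:normal} hold in that regime and may be a starting point.

Algorithm~\ref{alg:sylow} finds only a Sylow subgroup of the symmetry group, and only over a finite field.
It would be useful for quantum error correction to compute, in every fixed local dimension, the whole group of product unitaries that preserve a code.

\begin{thebibliography}{BDM+21}
\bibitem[Bab77]{Bab} L.~Babai, Isomorphism problem for a class of point-symmetric structures, \emph{Acta Math. Acad. Sci. Hungar.} 29 (1977).
\bibitem[Bae57]{Bae} R.~Baer, Engelsche Elemente Noetherscher Gruppen, \emph{Math. Ann.} 133 (1957).
\bibitem[Bou91]{Bou} A.~Bouchet, An efficient algorithm to recognize locally equivalent graphs, \emph{Combinatorica} 11 (1991).
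\bibitem[BFG06]{BFG} S.~Bravyi, D.~Fattal, and D.~Gottesman, GHZ extraction yield for multipartite stabilizer states, \emph{J. Math. Phys.} 47 (2006).
\bibitem[BK13]{BK} S.~Bravyi and R.~K\"onig, Classification of topologically protected gates for local stabilizer codes, \emph{Phys. Rev. Lett.} 110 (2013).
\bibitem[BDM+21]{BDMWW} P.~B\"urgisser, M.~L.~Do\u{g}an, V.~Makam, M.~Walter, and A.~Wigderson, Polynomial time algorithms in invariant theory for torus actions, \emph{Proc. CCC} (2021).
\bibitem[CP25]{CP} N.~Claudet and S.~Perdrix, Deciding local unitary equivalence of graph states in quasi-polynomial time, arXiv:2502.06566 (2025).
\bibitem[FHL80]{FHL} M.~Furst, J.~Hopcroft, and E.~Luks, Polynomial-time algorithms for permutation groups, \emph{Proc. FOCS} (1980).
\bibitem[GC99]{GC} D.~Gottesman and I.~L.~Chuang, Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations, \emph{Nature} 402 (1999).
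\bibitem[GV08]{GV} D.~Gross and M.~Van den Nest, The LU-LC conjecture, diagonal local operations and quadratic forms over GF(2), \emph{Quantum Inf. Comput.} 8 (2008).
\bibitem[JCWY10]{JCWY} Z.~Ji, J.~Chen, Z.~Wei, and M.~Ying, The LU-LC conjecture is false, \emph{Quantum Inf. Comput.} 10 (2010).
\bibitem[JKY18]{JKY} T.~Jochym-O'Connor, A.~Kubica, and T.~J.~Yoder, Disjointness of stabilizer codes and limitations on fault-tolerant logical gates, \emph{Phys. Rev. X} 8 (2018).
\bibitem[KB79]{KB} R.~Kannan and A.~Bachem, Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix, \emph{SIAM J. Comput.} 8 (1979).
\bibitem[Kan85]{Kan} W.~M.~Kantor, Sylow's theorem in polynomial time, \emph{J. Comput. System Sci.} 30 (1985).
\bibitem[Lin44]{Lin} Yu.~V.~Linnik, On the least prime in an arithmetic progression I, \emph{Mat. Sbornik} 15 (1944).
\bibitem[Loc26]{CSS} \emph{Local-unitary equivalence and CSS representatives of stabilizer codes}, arXiv:2612.11944 (2026).
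\bibitem[LG11]{LG} S.~Y.~Looi and R.~B.~Griffiths, Tripartite entanglement in qudit stabilizer states and application in quantum error correction, \emph{Phys. Rev. A} 84 (2011).
\bibitem[Luk82]{Luk} E.~M.~Luks, Isomorphism of graphs of bounded valence can be tested in polynomial time, \emph{J. Comput. System Sci.} 25 (1982).
\bibitem[LM11]{LM} E.~M.~Luks and T.~Miyazaki, Polynomial-time normalizers, \emph{Discrete Math. Theor. Comput. Sci.} 13:4 (2011), 61--96.
\bibitem[Opt26]{Opt} \emph{Optimality of CSS codes with transversal non-Clifford gates under full logical action}, arXiv:2612.16818 (2026).
\bibitem[Str26]{Str} \emph{Structure theorem and angle bound for transversal gates of quantum codes}, arXiv:2612.16341 (2026).
\bibitem[VDD04]{VDD} M.~Van den Nest, J.~Dehaene, and B.~De Moor, Efficient algorithm to recognize the local Clifford equivalence of graph states, \emph{Phys. Rev. A} 70 (2004).
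\bibitem[WJ25]{WJ} Y.~Wong and L.~Jiang, Local unitary decomposition of tripartite arbitrary leveled qudit stabilizer states into $p$-level-qudit EPR and GHZ state, arXiv:2507.09416 (2025).
\bibitem[ZCC11]{ZCC} B.~Zeng, A.~Cross, and I.~L.~Chuang, Transversality versus universality for additive quantum codes, \emph{IEEE Trans. Inform. Theory} 57 (2011).
\bibitem[Zha26]{Zha} Y.~Zhang, Polynomial-time local-unitary equivalence of graph states, arXiv:2610.00527 (2026).
\end{thebibliography}
\end{document}
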